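# Perfect Popular Matchings in Random Markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a random bipartite graph with $n$ vertices on each side, expected degree $d$, and uniformly random preference lists, we ask whether some popular matching is perfect. Perfect matchings are known to appear at $d\approx\ln n$, while perfect stable matchings need $d\approx\ln^2 n$. We show that perfect popular matchings appear at $d=(\ln 4)\ln n$, and we locate this threshold up to an additive constant. We also find the size of a largest popular matching below the threshold. For fixed $d$ it is given by a pair of equations. For growing $d$ it leaves about $\sqrt{e/2}\,n\,e^{-d/\ln 4}$ vertices unmatched on each side.

## 1 Introduction

Our input is a bipartite graph $G=(A\cup B,E)$ with $|A|=|B|=n$, in which every vertex ranks its neighbors strictly. We call the vertices of $A$ *men* and those of $B$ *women*. A vertex compares two matchings by the partners they give it, and being unmatched is its worst outcome.

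**Definition 1.** A matching $M$ is *popular* if, for every matching $M'$, at least as many vertices prefer $M$ to $M'$ as prefer $M'$ to $M$.

Stable matchings are popular [7], and they are the smallest popular matchings [9]. One of the main reasons to relax stability to popularity is therefore to match more vertices. In the worst case, a stable matching has half the size of a maximum matching, while a largest popular matching has at least two thirds of it [9, 11]. These bounds do not say how much is gained in a typical instance.

We study this in the following model. Each pair in $A\times B$ is an edge independently with probability $p=d/n$, and the vertices rank their neighbors independently and uniformly at random. Let $D$ be the number of men left unmatched by a largest popular matching. The *perfect popular matching problem* asks for which $d$ we have $D=0$ with high probability (whp).

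Known results confine the threshold to a wide interval. A perfect matching requires $d\ge(1-o(1))\ln n$ [3]. Pittel [17], who posed and studied the same question for stable matchings, showed that they become perfect when $d$ is of order $\ln^2 n$. To our knowledge, no better bounds were known for popular matchings.

**Our contribution.** We determine the threshold. Throughout, let
$$\gamma=\sqrt{e/2}\;n\,e^{-d/\ln 4}.$$

**Theorem 1.** *Let $d=(\ln 4)(\ln n+c_n)$, with $0<d\le n$. The probability that $G$ has a perfect popular matching tends to $0$ if $c_n\to-\infty$, and tends to $1$ if $c_n\to+\infty$. Moreover, for an absolute constant $C$:*

1. *if $d\le 3\ln^2 n$, then $\Pr[D=0]\le C/\gamma+o(1)$;*
2. *if $\ln n\le d\le 3\ln^2n$, then $\mathbb E[D]\le C\gamma+o(1)$.*

So popularity needs lists only about $1.39$ times as long as those needed for a perfect matching to exist at all. Our second theorem describes the instances below the threshold. Let
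$$H(r,r')=\int_0^1e^{-(1-z)r-zr'}\,dz,\qquad h(r)=H(0,r)=\frac{1-e^{-r}}{r}.$$

**Theorem 2.**

1. *For fixed $d>0$, the equations $\alpha=dH(\alpha,\beta)$ and $\beta=dh(\alpha)$ have a unique solution $(\alpha^*,\beta^*)$ with $0\le\alpha^*\le\beta^*\le d$, and $D/n\to e^{-\beta^*}$ in probability.*
2. *If $d\to\infty$ and $\gamma\ge\ln^6 n$, then $D/\gamma\to1$ in probability.*

The proofs have three steps.

(i) Largest popular matchings can be obtained from the stable matchings of an instance with two copies of every edge [2, 11]. We count only those stable matchings in which no single edge can be moved to its lower copy. Their expected number can be bounded in terms of a product probability measure. It follows that whp all of them have statistics predicted by two parameters.

(ii) These parameters nearly satisfy a system of equations. Solving the system gives Theorem 2.

(iii) Near the threshold we must control events of probability about $1/n$, and the count in (i) is too coarse for this. We show that one can take the meet of many stable matchings while hardly moving the relevant parameter. This lets us test whether a woman is unmatched against a single matching that is independent of her edges.

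**Related results.** Huang and Kavitha [9] gave a polynomial time algorithm for a largest popular matching. Kavitha [11] gave a linear time algorithm in which a rejected man proposes a second time with higher priority, a device also used by Király [12]. Cseh and Kavitha [2] described such matchings as the stable matchings of an auxiliary graph, and we use their description. Its form with parallel edges appears in [4]. In experiments on hospitals/residents instances, Krishnapriya et al. [14] found popular matchings to be 8–10% larger than stable ones.

Mahdian [15] and Ruangwises and Itoh [19] found thresholds for the existence of a popular matching when only one side has preferences. In our two-sided model existence is guaranteed, and the question is the size.

For stable matchings in the model where each man lists $d$ random women, Kanoria, Min and Qian [10] showed that the unmatched fraction is $e^{-(1+o(1))\sqrt d}$ when $1\ll d\ll\ln^2n$. Potukuchi and Singh [18] proved that the threshold in that model is $\ln^2n$. Our count builds on the integral formulas of Knuth [13] and Pittel [16, 17]. Poisson equations for ordinary stable matchings, similar in spirit to ours, were studied by Arnosti [1].

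**Organization of the paper.** Section 2 defines the two-level instance, and Section 3 contains the counting argument. We prove Theorem 2 in Section 4 and Theorem 1 in Section 5.

## 2 Two-level stable matchings

We generate the preferences by giving each edge $e$ two independent marks $x_e,y_e$, uniform in $(0,1)$. Men prefer smaller $x$-marks and women prefer smaller $y$-marks.

Replace each edge $e$ by two parallel copies $e^0$ and $e^1$, said to be at *level* $0$ and *level* $1$. Each copy has a cost $s$ for its man and a cost $t$ for its woman:
$$s(e^0)=x_e,\qquad s(e^1)=1+x_e,\qquad t(e^1)=y_e,\qquad t(e^0)=1+y_e.$$
For a matching $S$ of copies, let $s_a(S)$ and $t_b(S)$ be the costs of man $a$ and woman $b$. An unmatched vertex has cost $2$. A copy $f$ of $(a,b)$ *blocks* $S$ if $s(f)<s_a(S)$ and $t(f)<t_b(S)$.

**Definition 2.** A *state* is a matching of copies that no copy blocks. We write $S\le T$ if $s_a(S)\le s_a(T)$ for every man $a$. We write $\ell(S)$ for the number of level 1 edges in $S$.

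We need two known facts.

- **(F1)** States exist, and they all match the same vertices. For states $S$ and $T$, giving every man the cheaper of his two assignments yields a state $S\wedge T$, and giving every man the costlier one yields a state $S\vee T$. In particular, there is a least state $\bot$. These are the standard properties of bipartite stable matchings [6, 8], and they hold with parallel edges [5].
- **(F2)** Forgetting the levels in a state gives a maximum size popular matching of $G$ [2, Section 3]; see also [11]. The auxiliary graph of [2] has two copies $a_0,a_1$ of each man $a$ and a dummy woman adjacent to both. A state becomes a stable matching of that graph if the dummy takes $a_1$ when $a$ holds a level 0 edge, and takes $a_0$ otherwise.

Thus $D$ is the number of unmatched men in any state.

The *mirror* of an instance exchanges men with women and $x$ with $y$. After exchanging the two levels, it has the same states. When $|A|=|B|$, it also has the same distribution and the same value of $D$.

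Let $e^1\in S$, where $e=(a,b)$. A *guard* of $e$ is a copy $f$ of an edge $(a',b)$ with $a'\ne a$, such that $s(f)<s_{a'}(S)$ and $t(f)<1+y_e$. Replacing $e^1$ by $e^0$ lowers the cost of $a$ and raises the cost of $b$ to $1+y_e$. The result is therefore a state exactly when $e$ has no guard. In that case we say that $e$ can be *lowered*.

**Definition 3.** A state is *reduced* if each of its level 1 edges has a guard. A *reduction* of $T$ is a reduced state obtained from $T$ by lowering edges one at a time.

Every state $T$ has a reduction. It is at most $T$ and uses the same edges of $G$. The least state $\bot$ is reduced.

If $S$ and $T$ are reduced, then so is $S\vee T$, because a guard remains a guard when the men's costs increase. A reduced state also remains a reduced state when an unmatched woman is deleted.

## 3 The profile of a reduced state

In this section there are $n$ men and $N\in\{n-1,n\}$ women, $p=d/n$, and $0<d\le3\ln^2n$. We assume that $n$ is large and put
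$$L=\ln^2n,\qquad \varepsilon=n^{-1/3}.$$

A man who holds $e^i$ has *type* $(i,x_e,y_e)$, and an unmatched man has type $*$. The set $\Omega$ of types carries Lebesgue measure together with a unit atom at $*$. A type determines the cost $s$, and hence the quantities
$$\xi=\min(s,1),\qquad \zeta=\max(s-1,0).$$

The *profile* of a state is the vector $\omega\in\Omega^n$ of the men's types. Let $u$ and $v$ be the numbers of unmatched men and women. The *parameters* of the profile are
$$\alpha=p\sum_a\zeta_a,\qquad\beta=p\sum_a\xi_a,\qquad(\lambda,\mu)=\Phi(\alpha,\beta):=\bigl(dH(\alpha,\beta),\,dh(\alpha)\bigr).$$
The map $\Phi$ sends $\{0\le\alpha\le\beta\le d\}$ to itself and reverses the coordinatewise order. In particular, $S\le T$ implies $\lambda(S)\ge\lambda(T)$. Evaluating the integrals gives
$$\lambda(\beta-\alpha)=d(e^{-\alpha}-e^{-\beta}),\qquad \mu\alpha=d(1-e^{-\alpha}).\tag{1}$$

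We now define the distribution that the parameters predict. Let
$$w_0(y)=e^{-\alpha-(\beta-\alpha)y},\qquad w_1(y)=e^{-\alpha y}-w_0(y)=e^{-\alpha y}\bigl(1-e^{-\alpha(1-y)-(\beta-\alpha)y}\bigr).$$
Then $d\int_0^1w_0=\lambda$ and $d\int_0^1w_1=\mu-\lambda$. Define $\pi=\pi_{\alpha,\beta}$ on $\Omega$ by
$$\pi(i,x,y)=d\,w_i(y)\,e^{-\lambda\xi-(\mu-\lambda)\zeta},\qquad\pi(*)=e^{-\mu}.$$
Integration shows that $\pi$ is a probability density and that, for $0\le z<1$,
$$\pi(s>z)=e^{-\lambda z},\qquad\pi(s>1+z)=e^{-\lambda-(\mu-\lambda)z}.\tag{2}$$

Let $c_0=1/7200$. Let $\mathcal F$ consist of $\xi$, $\zeta$, and the indicators of the events $s>1$, $x<y$, and $x>c$ for $c\in\{c_0,\frac14,\frac12,\frac34\}$. The events that involve marks are false for the type $*$. We write $\pi(f)$ for the mean of $f$ under $\pi$.

**Definition 4.** A state is *typical* if, with its own parameters,

- (a) $\bigl|\frac1n\sum_af(\omega_a)-\pi(f)\bigr|\le\varepsilon$ for all $f\in\mathcal F$, and
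- (b) $\bigl|\sqrt u-\sqrt{ne^{-\mu}}\bigr|\le3L$ and $\bigl|\sqrt v-\sqrt{ne^{-\beta}}\bigr|\le3L$.

**Lemma 1.** *With probability at least $1-n^{-2}$, every reduced state is typical.*

*Proof.* Write $\mathrm{Po}(v;m)=e^{-m}m^v/v!$. We use the following claim, which is proved at the end of this section.

**Claim 1.** *Let $\mathcal B$ be a measurable set of profiles. The expected number of reduced states with profile in $\mathcal B$ is at most*
$$e^{3d+1}\sqrt n\int_{\mathcal B}\mathrm{Po}(v;ne^{-\beta})\prod_a\pi_{\alpha,\beta}(\omega_a)\,d\omega,$$
*where $\alpha$, $\beta$ and $v$ are those of $\omega$.*

To remove the dependence of $\pi$ on $\omega$, round $\alpha$ and $\beta-\alpha$ up to multiples of $n^{-2}$. We mark the resulting objects with hats. There are at most $n^5$ possible pairs $(\hat\alpha,\hat\beta)$.

The formulas for $w_0$ and $w_1$ give $w_i\le e^{2/n^2}\hat w_i$. We also have $\hat\lambda\le\lambda$ and $\hat\mu\le\mu$, and
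$$\lambda\xi+(\mu-\lambda)\zeta=\lambda(\xi-\zeta)+\mu\zeta\quad\text{with }\xi\ge\zeta\ge0.$$
Hence $\pi\le e^{2/n^2}\hat\pi$ pointwise, so $\pi$ and $\hat\pi$ are within $2/n^2$ in total variation. Likewise $\mathrm{Po}(v;ne^{-\beta})\le e^{2/n}\,\mathrm{Po}(v;ne^{-\hat\beta})$. Thus the integrand of Claim 1 is at most
$$2\,\mathrm{Po}(v;ne^{-\hat\beta})\prod_a\hat\pi(\omega_a).$$

Fix $(\hat\alpha,\hat\beta)$. The product above is now the density of $n$ independent types. Consider the atypical profiles that round to this pair.

If (a) fails, then an empirical mean differs from its mean under $\hat\pi$ by more than $\varepsilon/2$. By Hoeffding's inequality, such profiles have product measure $O(e^{-n^{1/3}/2})$.

For (b), let $X$ be binomial or Poisson with mean $m$. Bernstein's inequality gives $|X-m|\le L\sqrt m+L^2$, and hence $|\sqrt X-\sqrt m|\le2L$, except with probability at most $2e^{-3L^2/8}$. Rounding changes $ne^{-\mu}$ and $ne^{-\beta}$ by at most $2/n$. So the profiles that violate the first part of (b) have product measure at most $2e^{-3L^2/8}$. For a profile that violates the second part, the Poisson factor is itself at most $2e^{-3L^2/8}$.

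Sum over the rounded pairs and use $d\le3L$. The expected number of atypical reduced states is $O(n^6e^{9L-3L^2/8})$, which is less than $n^{-2}$. ∎

**Proof of Claim 1.** Fix a profile with $k=N-v$ matched men. Their partners can be chosen in $N!/v!$ ways. The chosen edges are present with the prescribed marks with density $p^k$.

The remaining conditions at a woman $b$ involve only the other pairs incident to $b$. They are therefore independent for different women. We bound their probability in three cases.

*Case 1: $b$ is unmatched.* A man $a'$ has a blocking copy to $b$ exactly when $(a',b)$ is an edge with $x$-mark below $\xi_{a'}$. So the probability is $\prod_{a'}(1-p\xi_{a'})\le e^{-\beta}$.

*Case 2: $b$ holds a level 0 edge to $a$, with $y$-mark $y$.* Consider an edge from $a'\ne a$ to $b$ with marks $(x',y')$. Its level 1 copy blocks if $x'<\zeta_{a'}$. Its level 0 copy blocks if $x'<\xi_{a'}$ and $y'<y$. Thus $a'$ has a blocking copy with probability
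$$r_{a'}=p\bigl(\zeta_{a'}+(\xi_{a'}-\zeta_{a'})y\bigr)\le p.$$
The sum of these numbers over all men, including $a$, is $\alpha+(\beta-\alpha)y$. Hence $\prod_{a'\ne a}(1-r_{a'})\le e^pw_0(y)$.

*Case 3: $b$ holds a level 1 edge to $a$, with $y$-mark $y$.* Now $a'$ has a blocking copy with probability $q_{a'}=p\zeta_{a'}y$. A guard is a copy that would block in Case 2. So the probability of having a guard and no blocking copy is
$$\prod_{a'\ne a}(1-q_{a'})-\prod_{a'\ne a}(1-r_{a'}).$$
Let $\Delta=\sum_{a'}(r_{a'}-q_{a'})=\alpha(1-y)+(\beta-\alpha)y$, where the sum is over all men. For $0\le q\le r\le p$ we have $(1-r)/(1-q)\ge e^{-(r-q)/(1-p)}$. Therefore the probability is at most
$$e^{p-\alpha y}\bigl(1-e^{-\Delta/(1-p)}\bigr)\le\frac{e^{p}}{1-p}\,e^{-\alpha y}(1-e^{-\Delta})\le e^{3p}w_1(y).$$

Let $W$ be the product of $d\,w_i(y)$ over the types of the matched men. For both values of $N$ we have $N!/n^N=n!/n^n$. Thus the expected density of reduced states at $\omega$ is at most
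$$e^{3d}\,\frac{N!}{v!}\,n^{-k}e^{-\beta v}\,W=e^{3d}\,\frac{n!}{n^n}\,\frac{(ne^{-\beta})^v}{v!}\,W.$$
On the other hand, (1) gives
$$\prod_a\pi(\omega_a)=W\exp\Bigl(-\frac{\lambda\beta+(\mu-\lambda)\alpha}{p}\Bigr)=We^{-n(1-e^{-\beta})}.$$
Substituting for $W$ and using $n!\,e^n/n^n\le e\sqrt n$ proves the claim. ∎

## 4 The size of a largest popular matching

Consider a typical state. By (2), we have $\pi(\xi)=h(\lambda)$, $\pi(\zeta)=H(\lambda,\mu)$, and $\pi(s>1)=e^{-\lambda}$. So condition (a) gives
$$\beta=dh(\lambda)+O(d\varepsilon),\qquad\alpha=dH(\lambda,\mu)+O(d\varepsilon),\qquad\frac{\ell+u}{n}=e^{-\lambda}+O(\varepsilon).\tag{3}$$
The first two equations say that $(\alpha,\beta)$ is nearly a fixed point of $\Phi\circ\Phi$.

**Lemma 2.** *The map $\Phi\circ\Phi$ has exactly one fixed point, and this point is fixed by $\Phi$.*

*Proof.* Suppose that $\Phi$ exchanges $(\alpha,\beta)$ and $(\lambda,\mu)$. Adding the identities in (1) gives
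$$\lambda\beta+\mu\alpha-\lambda\alpha=d(1-e^{-\beta}).$$
The left side is symmetric in the two pairs, so it also equals $d(1-e^{-\mu})$. Hence $\beta=\mu$. Then $h(\lambda)=h(\alpha)$, so $\lambda=\alpha$. Thus every fixed point of $\Phi\circ\Phi$ is fixed by $\Phi$.

The map $\Phi\circ\Phi$ is continuous and preserves order. Iterating it from $(0,0)$ and from $(d,d)$ gives a least fixed point $z_-$ and a greatest fixed point $z_+$. Since $\Phi$ reverses order, $z_-=\Phi(z_-)\ge\Phi(z_+)=z_+$. ∎

Now let $d$ be large. Note that $d\varepsilon=o(1/d)$, since $d\le3\ln^2n$. Multiply the first equation of (3) by $\lambda\le d$, subtract the first identity of (1), and divide by $d$. This gives
$$e^{-\alpha}+e^{-\lambda}=1+e^{-\beta}-\frac{\alpha\lambda}{d}+O(d\varepsilon).\tag{4}$$
The function $h$ is decreasing and Lipschitz, and $h(\ln2)=1/\ln4>0.72$.

**Lemma 3.** *For sufficiently large $d$ and $n$, every typical state satisfies*
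$$\max(\alpha,\lambda)\ge\ln2-1/d,\qquad\min(\alpha,\lambda)\le\ln2+O(1/d).$$
*Consequently $\min(\beta,\mu)\le d/\ln4+O(1)$ and $\max(\beta,\mu)\ge d/\ln4-O(1)$.*

*Proof.* Suppose that both $\alpha$ and $\lambda$ are below $\ln2-1/d$. Then the left side of (4) exceeds $1+1/d$. But $\beta\ge0.7d$ by (3), so the right side is at most $1+e^{-0.7d}+o(1/d)$. This contradiction proves the first inequality.

For the second, we have $\lambda\le de^{-\alpha}$ by definition, and $\alpha\le de^{-\lambda}+O(d\varepsilon)$ by (3). Hence
$$\alpha\lambda/d\le\min(\alpha e^{-\alpha},\lambda e^{-\lambda})+O(d\varepsilon).$$
The rest of the argument is symmetric in $\alpha$ and $\lambda$, so assume that $\lambda\ge\ln2-1/d$. By (4),
$$e^{-\alpha}\ge1-(1+\lambda)e^{-\lambda}-O(d\varepsilon).$$
The right side exceeds $0.15$, so $\alpha\le2$. If $\lambda\ge2$, then it exceeds $1/2$, so $\alpha<\ln2$. If $\lambda<2$, then $\alpha\lambda/d\le4/d$, and (4) gives $e^{-\alpha}\ge1/2-O(1/d)$.

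The last statement follows from $\mu=dh(\alpha)$ and (3). ∎

**Proof of Theorem 2.** Here $N=n$, so $u=v=D$. By Lemma 1, we may assume that $\bot$ is typical, and we use its parameters.

Let $d$ be fixed. By (3), every limit point of $(\alpha,\beta)$ is fixed by $\Phi\circ\Phi$. By compactness and Lemma 2, $(\alpha,\beta)\to(\alpha^*,\beta^*)$. Condition (b) now gives $D/n\to e^{-\beta^*}$.

Next let $d\to\infty$ and $\gamma\ge L^3$, which implies $d=O(\ln n)$. By Lemma 3, one of $ne^{-\beta}$ and $ne^{-\mu}$ is at least a constant times $L^3$. Condition (b) then shows that $D$, $ne^{-\beta}$ and $ne^{-\mu}$ are asymptotically equal. So $\beta-\mu=o(1)$, and hence $h(\lambda)-h(\alpha)=o(1/d)$.

One of $\alpha,\lambda$ is bounded by Lemma 3, so both are. Since $h'$ is bounded away from zero on bounded intervals, $\lambda-\alpha=o(1/d)$. By Lemma 3, both are $\ln2+O(1/d)$. Equation (4) becomes
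$$2e^{-\alpha}=1-(\ln2)^2/d+o(1/d),$$
so $\alpha=\ln2+(\ln2)^2/d+o(1/d)$. Finally, $h'(\ln2)=(\ln2-1)/(2(\ln2)^2)$, and therefore
$$\mu=dh(\alpha)=\frac d{\ln4}+\frac{\ln2-1}2+o(1).$$
Thus $D\sim ne^{-\mu}\sim\gamma$. ∎

## 5 The perfect popular matching problem

### 5.1 Below the threshold

We prove part 1 of Theorem 1 by adding one woman to the instance.

Suppose that $D=0$. Any state has at most $n/2$ edges at one of the two levels. Hence $\ell(\bot)\le n/2$ holds in $G$ or in its mirror. Let $\mathcal E$ be the event that $D=0$, $\ell(\bot)\le n/2$, and $\bot$ is typical. By symmetry and Lemma 1,
$$\Pr[D=0]\le2\Pr[\mathcal E]+2n^{-2}.$$
On $\mathcal E$, equation (3) gives $\lambda\ge\ln2-O(\varepsilon)$, and so $\beta\le d/\ln4+o(1)$.

Add a new woman $b^*$, adjacent to each man independently with probability $p$, with fresh marks. Condition on an instance $G$ in $\mathcal E$. The probability that no copy incident to $b^*$ blocks $\bot$ is
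$$\prod_a(1-p\xi_a)\ge e^{-\beta/(1-p)}\ge(1-o(1))\,e^{-d/\ln4}.$$
When this happens, $\bot$ is a state of the enlarged instance. By (F1), $b^*$ is then the only unmatched woman in every state of that instance.

The $n+1$ women are exchangeable, so this last event has probability at most $1/(n+1)$. Hence $\Pr[\mathcal E]\le(1+o(1))e^{d/\ln4}/n=O(1/\gamma)$. This proves part 1.

### 5.2 Above the threshold

In this subsection $\ln n\le d\le3\ln^2n$ and $N\in\{n-1,n\}$. Call an instance *regular* if all its reduced states are typical and the following two properties hold.

- **(P1)** Any $n/6$ or more men and any $n/6$ or more women are joined by an edge with $y<72/d$.
- **(P2)** At most $n/50$ edges have both $y<72/d$ and $x\le c_0$.

Property (P1) fails with probability at most $4^ne^{-2n}$. The count in (P2) is binomial with mean at most $n/100$, so (P2) also fails with exponentially small probability. By Lemma 1, an instance is regular with probability at least $1-2n^{-2}$.

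In a regular instance, every reduced state has $\max(\beta,\mu)\ge0.7\ln n$, by Lemma 3. Since $|u-v|\le1$, condition (b) gives
$$u,\ v,\ ne^{-\beta},\ ne^{-\mu}=O(n^{0.3}).\tag{5}$$
In particular, all states have size $k=n-O(n^{0.3})$.

Our first lemma says that a reduction cannot remove almost all the level 1 edges of a state that has many of them.

**Lemma 4.** *Let $T$ be a state of a regular instance with $\ell(T)\ge n/3$. Then every reduction $S$ of $T$ has $\lambda(S)\le C_1:=3/c_0$.*

*Proof.* If $\ell(S)\ge n/3$, then $\lambda(S)\le2$ by (3). Otherwise, the sequence of lowerings passes through a state $T'$ with $\ell(T')=\lceil n/3\rceil$. By (5), $T'$ also has at least $n/3$ level 0 edges.

Fewer than $n/6$ of these level 0 edges have $y\ge72/d$. Otherwise (P1) would give an edge $e$ with $y_e<72/d$, joining one of their women to a man who holds a level 1 edge. The copy $e^0$ would then block $T'$.

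So more than $n/6$ edges of $T'$ have $y<72/d$. By (P2), at least $n/10$ of them have $x>c_0$. The state $S$ uses the same edges of $G$ and is typical, so
$$\tfrac1{10}-\varepsilon\le\pi(x>c_0)\le\pi(s>c_0)=e^{-c_0\lambda(S)}.$$
This gives $\lambda(S)\le3/c_0$. ∎

**Lemma 5.** *There is an absolute constant $C_2$ such that the following holds. If $N=n$ and both $G$ and its mirror are regular, then one of them has a reduced state with $\lambda\le\ln2+C_2/d$.*

*Proof.* Take any state $T$. By passing to the mirror if necessary, assume that $\ell(T)\ge k/2$. If a reduction of $T$ still has at least $k/2$ level 1 edges, then we are done by (3).

Otherwise there is a state $T'$ with $\ell(T')=\lceil k/2\rceil$. It has at least $n/3$ edges at each level, and this remains true in the mirror. Passing to the mirror again if necessary, we may assume that at least $k/2$ edges of $T'$ have $x<y$.

Let $S$ be a reduction of $T'$. By Lemma 4 we have $\lambda\le C_1$, so $\beta\ge dh(C_1)-o(1)$. Since $S$ is typical and $w_0(y)\le e^{-\beta y}$,
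$$\tfrac12-O(\varepsilon)\le\pi(x<y)\le\pi(s>1)+d\int_0^1ye^{-\beta y}\,dy\le e^{-\lambda}+\frac d{\beta^2}=e^{-\lambda}+O(1/d).$$
Hence $\lambda\le\ln2+O(1/d)$. ∎

Call a reduced state *high* if $\lambda\le\ln2+C_2/d$. By (3), a high state of a regular instance has $\beta\ge d/\ln4-O(1)$, so a new woman is unlikely to leave it unblocked. However, there may be many high states. The next lemma replaces them all by one state.

**Lemma 6.** *If a regular instance has a high state, then it has a state $K$ with $\beta(K)\ge d/\ln4-O(1)$ such that $K\le S$ for every high state $S$.*

*Proof.* For a reduced state $S$, put $\tau_S=e^{-\lambda(S)/4}$. The following claim is proved at the end of this section.

**Claim 2.** *Let $S$ and $T$ be reduced states of a regular instance with $\tau_S,\tau_T\ge0.8$. Every reduction $R$ of $S\wedge T$ satisfies $\tau_R\ge\min(\tau_S,\tau_T)-O(n^{-1/18})$.*

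For each man, choose a high state in which his cost is smallest. Combine these $n$ states in a balanced binary tree, replacing each pair by a reduction of its meet. The state $K$ at the root is reduced and lies below every high state.

At the leaves, $\tau\ge2^{-1/4}e^{-C_2/(4d)}>0.83$. The tree has depth $\lceil\log_2n\rceil$. By induction on the depth, Claim 2 applies at every step, and the total loss in $\tau$ is $O(n^{-1/18}\ln n)=o(1/d)$. Hence $\lambda(K)\le\ln2+O(1/d)$. The bound on $\beta(K)$ follows from (3). ∎

We can now prove part 2 of Theorem 1. Let $N=n$, and let $\mathcal H$ be the event that $G$ has a high state. By Lemma 5 and symmetry,
$$\mathbb E[D]\le2\,\mathbb E[D\,\mathbf 1_{\mathcal H}]+4/n=2\sum_{b\in B}\Pr[\mathcal H\text{ holds and }b\text{ is unmatched}]+4/n.\tag{6}$$

Fix $b$ and condition on $G-b$. This instance is regular except with probability $2n^{-2}$, so assume that it is regular.

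Suppose that $b$ is unmatched in a high state $S$ of $G$. The parameters depend only on the men's costs, so $S$ is also a high state of $G-b$. Thus the event in (6) is impossible if $G-b$ has no high state. If it has one, let $K$ be the state given by Lemma 6. This state is determined by $G-b$, so it is independent of the edges at $b$.

Since nothing blocks $S$, no edge $(a,b)$ has $x$-mark below $\xi_a(S)$. Since $K\le S$, no such edge has $x$-mark below $\xi_a(K)$. The conditional probability of the latter event is
$$\prod_a\bigl(1-p\,\xi_a(K)\bigr)\le e^{-\beta(K)}=O(e^{-d/\ln4}).$$
Substituting in (6) gives $\mathbb E[D]=O(\gamma+1/n)$, which is part 2.

It remains to deduce the first statement of Theorem 1. We have $\gamma=\sqrt{e/2}\,e^{-c_n}$, so for $d\le3\ln^2n$ the statement follows from parts 1 and 2.

For larger $d$ we use a theorem of Pittel [17]: in this model, if $d\ge c\ln^2n$ for a constant $c>9/4$, then whp the stable matchings are perfect. Stable matchings are popular, so $D=0$ whp in this range as well. Together with the proof of Claim 2 below, this completes the proof of Theorem 1. ∎

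**Proof of Claim 2.** Let $J=S\vee T$, which is reduced. Assume that $\tau_S\le\tau_T$. Since $R\le S,T\le J$, we have
$$\tau_R\le\tau_S\le\tau_T\le\tau_J\le1.$$

Put $\kappa=n^{-1/6}$. Consider any reduced state and any $i\in\{1,2,3\}$. By (2), the types at level 0 contribute $\tau^i-\tau^4$ to $\pi(x>i/4)$. The types at level 1 contribute at most $e^{-\lambda-(\mu-\lambda)/4}\le e^{-\mu/4}$, which is $O(\kappa)$ by (5). So the state has
$$n\bigl(\tau^i-\tau^4+O(\kappa)\bigr)$$
edges with $x>i/4$.

Counted with multiplicity, $R$ and $J$ together use exactly the same edges of $G$ as $S$ and $T$ together. The polynomials $z^i-z^4$, for $i=1,2,3$, span the polynomials of degree at most four that vanish at $0$ and $1$. Hence every such polynomial $P$ with bounded coefficients satisfies
$$P(\tau_R)+P(\tau_J)=P(\tau_S)+P(\tau_T)+O(\kappa).\tag{7}$$

We first show that $\tau_R$ is at least a positive absolute constant $c_1$.

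- Suppose that $\tau_S\ge0.95$. By (3) and (5), each of $S$ and $T$ has more than $0.8n$ level 1 edges. So $\ell(S\wedge T)\ge0.6n$, and Lemma 4 gives $\tau_R\ge e^{-C_1/4}$.
- Suppose that $0.8\le\tau_S<0.95$. Take $P(z)=z(1-z)$. This function decreases on $[1/2,1]$, so $P(\tau_J)\le P(\tau_T)$. Then (7) gives $\tau_R\ge P(\tau_R)\ge P(\tau_S)-O(\kappa)\ge0.04$.

Now take $P(z)=z(1-z)(z-\tau_S)(z-\tau_T)$. It vanishes at $\tau_S$ and $\tau_T$, and $P(\tau_J)\ge0$. So (7) gives $P(\tau_R)\le O(\kappa)$. Both $1-\tau_R$ and $\tau_T-\tau_R$ are at least $\tau_S-\tau_R$. Therefore
$$c_1(\tau_S-\tau_R)^3\le P(\tau_R)\le O(\kappa),$$
and so $\tau_S-\tau_R=O(n^{-1/18})$. ∎

**Conclusions and open problems.** We showed that a random market acquires a perfect popular matching at expected degree $(\ln4)\ln n+O(1)$, and we found the asymptotic size of a largest popular matching below this point. We have not determined the limiting probability of $D=0$ when $c_n$ tends to a constant. It would also be interesting to treat markets with unequal sides.

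With more than two levels, the algorithm in [11] trades popularity for size. How does the threshold for a perfect output depend on the number of levels?
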